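\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\def\F{{\mathbb F}}
\def\PG{\mbox{\rm PG}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Short proofs for De Bruyn's hyperovals of $Q^+(5,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Bruyn used ovoids of $W(q)$, $q$ even, to build hyperovals of the Klein quadric $Q^+(5,q)$, and he determined when two of these hyperovals are isomorphic. We give short proofs of both theorems. The first is read off from a projection, and the second follows from Sylow's theorems and one explicit involution. The proofs treat all even $q$ and all ovoids at once, and use no classification or characterization of ovoids.
\end{abstract}

\medskip \noindent \textbf{Keywords}: Klein quadric, hyperoval, ovoid, Sylow subgroup\\
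\textbf{MSC2020}: 51A50, 51E21

\section{Introduction} \label{sec1}

A nonempty set $H$ of points in a point-line geometry is called a {\em hyperoval} if every line that meets $H$ does so in exactly two points. In polar spaces, such sets go back to the work of Buekenhout and Hubaut \cite{BH} on locally polar spaces. Pasechnik \cite{Pas1} showed by computer that the Klein quadric $Q^+(5,4)$ has two kinds of hyperovals, of sizes 72 and 96, and he later described them geometrically \cite{Pas2}.

De Bruyn \cite{DB} placed both examples in an infinite family. For $q$ even, he takes a solid $\Pi$ meeting $Q^+(5,q)$ in an elliptic quadric $E$, and attaches a point set $H_O$ to each ovoid $O \neq E$ of the symplectic quadrangle $W(q)$ defined by $E$. His paper has two main results. The first \cite[Theorem 4.2]{DB} says that $H_O$ is a hyperoval, and gives its size and the planes that miss it. The second \cite[Theorem 4.31]{DB} says that $H_{O_1}$ and $H_{O_2}$ are isomorphic precisely when $O_1$ and $O_2$ are equivalent under the stabilizer of $E$. We reprove them in full as Theorems \ref{construction} and \ref{isomorphism}.

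Most of the effort in \cite{DB} goes into the second result, which is obtained for $q \geq 8$ by recovering $\Pi$ from $H_O$. Classical and nonclassical ovoids need different arguments. These rely on Brown's theorem \cite{Br} on ovoids containing a conic, on a result about completing plane arcs, and on a lower bound for the size of a hyperoval of $Q^+(5,q)$. The cases $q=2$ and $q=4$ are settled apart, with the classification of the ovoids of $W(2)$ and $W(4)$ and a computation of orbits on elliptic quadrics.

None of this is needed below, because we do not try to recover $\Pi$. In Section \ref{sec2}, we observe that $H_O$ is the inverse image of the symmetric difference $O \sd E$ under the projection from the polar line of $\Pi$. This gives the first theorem at once. We call any line from which the hyperoval arises in this way an {\em axis}. In Section \ref{sec3}, we show that the stabilizer of the hyperoval is transitive on its axes, and this gives the second theorem.

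Some of the ingredients are borrowed. The projection is already a tool in \cite{DB}, and cones with the same kind of vertex are used in \cite[Section 4.5]{DIS} to obtain sets of lines of $Q^+(5,q)$ from spreads. Lemma \ref{ovoid} is a known fact (see \cite{Th} and \cite[1.8.4]{PT}), whose short proof we include. Correcting an isomorphism by Sylow conjugacy inside an automorphism group is a familiar device in the isomorphism problem for Cayley objects, see Babai \cite{Ba}. The new step is the transitivity on axes (Lemma \ref{swap} and Proposition \ref{transitive}).

We refer to \cite{HT} for quadrics and to \cite{Ta} for orthogonal groups. An {\em automorphism} of $Q^+(5,q)$ is a collineation of $\PG(5,q)$ stabilizing it, and two hyperovals are {\em isomorphic} if an automorphism maps one to the other. An {\em ovoid} of $W(q)$ is a point set having exactly one point on each line of $W(q)$.

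\section{The hyperovals of $Q^+(5,q)$, $q$ even, as inverse images under a projection} \label{sec2}

\subsection{Notation and standard facts}

Throughout, $q$ is even and $Q^+(5,q)$ is defined by a quadratic form $Q$ on a 6-dimensional vector space $V$ over $\F_q$. We write $\perp$ for orthogonality with respect to the alternating form associated with $Q$, and $\zeta$ for the corresponding polarity of $\PG(V)$. A line disjoint from $Q^+(5,q)$ is called {\em external}. Apart from Sylow's theorems, we use only the following textbook facts \cite{HT,Ta}.
\begin{enumerate}
\item[(F1)] Each point of $Q^+(5,q)$ is on $2(q+1)$ of its planes, and each of its lines is on two. An elliptic quadric of $\PG(3,q)$ contains no line and is disjoint from some line.
\item[(F2)] A line $L=\PG(A)$ is external if and only if the solid $L^\zeta$ meets $Q^+(5,q)$ in an elliptic quadric. Then $V=A^\perp \oplus A$, and the $\F_q$-space $A$ can be identified with $\F_{q^2}$ so that $Q(a)=a^{q+1}$. In particular, $Q(A)=\F_q$.
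\item[(F3)] The collineations stabilizing $Q^+(5,q)$, or an elliptic quadric of $\PG(3,q)$, are those induced by the semilinear bijections $g$ with $Q(gv)=cQ(v)^\tau$ for all $v$. Here $Q$ is the defining form, $\tau$ is the field automorphism of $g$, and $c \in \F_q^\ast$. Since $c$ is a square, we can rescale $g$ to get $c=1$.
\item[(F4)] The group $G$ of linear isometries of $(V,Q)$ has order
\[ 2q^6(q^2-1)(q^3-1)(q^4-1). \]
\end{enumerate}

Let $L=\PG(A)$ be an external line, and put $\Pi:=L^\zeta$ and $E:=\Pi \cap Q^+(5,q)$. The points of $\Pi$ and the totally isotropic lines of $\Pi$ form the quadrangle $W(q)$. As $q$ is even, these lines are exactly the tangents to $E$, so $E$ is an ovoid of $W(q)$. For a point $x \in \Pi$, put $\pi_x:=x^\zeta \cap \Pi$. The lines of $W(q)$ in the plane $\pi_x$ are precisely the lines of $\pi_x$ through $x$. So, for every ovoid $O$ of $W(q)$,
\begin{equation} \label{planes}
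\pi_x \cap O=\{x\} \ \mbox{ if } x \in O, \qquad |\pi_x \cap O|=q+1 \ \mbox{ if } x \notin O.
\end{equation}

\begin{lemma} \label{ovoid}
An ovoid $O$ of $W(q)$ has $q^2+1$ points. A line of $\Pi$ that is not a line of $W(q)$ contains $0$ or $2$ of them.
\end{lemma}
\begin{proof}
Let $K$ be any line of $\Pi$, and put $K':=K^\zeta \cap \Pi$, $k:=|K \cap O|$ and $k':=|K' \cap O|$. The planes of $\Pi$ through $K$ are the $\pi_x$ with $x \in K'$. Summing $|\pi_x \cap O|$ over them and using (\ref{planes}) gives $|O|+qk=(q+1)^2-qk'$. For a line of $W(q)$ we have $K'=K$ and $k=k'=1$, whence $|O|=q^2+1$. It follows that $k+k'=2$ for every $K$. If $K$ is not a line of $W(q)$, then $K \cap K'=\emptyset$ and every line joining a point of $K$ to a point of $K'$ belongs to $W(q)$. Hence $kk'=0$.
\end{proof}

\subsection{The construction}

Let $O \neq E$ be an ovoid of $W(q)$. The set defined in \cite{DB} is
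\[ H_O:=(E \setminus O) \cup \bigcup_{x \in O \setminus E} \mathcal{C}_x, \qquad \mbox{where } \mathcal{C}_x:=\pi_x^\zeta \cap Q^+(5,q). \]
Let $\rho: Q^+(5,q) \to \Pi$ be the projection from $L$, so that $\rho(\langle u+a \rangle)=\langle u \rangle$ for $u \in A^\perp$ and $a \in A$.

\begin{lemma} \label{cone}
We have $H_O=\rho^{-1}(O \sd E)$ and $O=\rho(H_O) \sd E$.
\end{lemma}
\begin{proof}
For $0 \neq u \in A^\perp$, the fibre of $\rho$ over $x=\langle u \rangle$ consists of the points $\langle u+a \rangle$ with $Q(a)=Q(u)$. By (F2), it is nonempty, and it equals $\{x\}$ if $x \in E$. If $x \notin E$, it equals $\mathcal{C}_x$, because $\pi_x^\zeta=\langle x,L \rangle$. This proves the first formula, and the second follows as $\rho$ is onto.
\end{proof}

\begin{theorem} \label{construction}
The set $H_O$ is a hyperoval of $Q^+(5,q)$ of size
\[ (q^2+1-|O \cap E|)(q+2). \]
A plane of $Q^+(5,q)$ misses $H_O$ if and only if it contains a point of $O \cap E$.
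\end{theorem}
\begin{proof}
A plane $\pi$ of $Q^+(5,q)$ meets the solid $\Pi$. As $E$ contains no line, the intersection is a single point $p \in E$. Both $\pi$ and $L$ lie in $p^\zeta$, and they are disjoint, so $\rho$ restricts to a collineation from $\pi$ onto $\pi_p$. Since $\pi_p \cap E=\{p\}$, Lemma \ref{cone} gives
\[ \rho(\pi \cap H_O)=(\pi_p \cap O) \sd \{p\}. \]
If $p \in O$, this set is empty by (\ref{planes}). If $p \notin O$, it has $q+2$ points. Each line of $\pi_p$ through $p$ then contains two of them, and each other line of $\pi_p$ contains $0$ or $2$ by Lemma \ref{ovoid}.

This proves the claim about planes, and shows that every line of $Q^+(5,q)$ meets $H_O$ in $0$ or $2$ points. Counting the incident pairs of a point of $H_O$ and a plane of $Q^+(5,q)$ with (F1), we get $|H_O|=|E \setminus O|(q+2)$. This is nonzero, as $O \neq E$ and $|O|=|E|=q^2+1$.
\end{proof}

\section{The isomorphism problem} \label{sec3}

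We now let the external line $L$ vary, and write $\rho_L$, $E_L$ and $W_L$ for the projection, the elliptic quadric and the quadrangle that it determines. We call $L$ an {\em axis} of a hyperoval $H$ if
\[ H=\rho_L^{-1}(O \sd E_L) \quad \mbox{for some ovoid $O$ of $W_L$.} \]
By (F3), automorphisms of $Q^+(5,q)$ commute with $\zeta$. An automorphism mapping $H$ to $H'$ therefore maps axes of $H$ to axes of $H'$. We denote the stabilizer of $H$ in $G$ by $G_H$.

\subsection{The case of two perpendicular axes}

\begin{lemma} \label{swap}
If $L_1$ and $L_2$ are axes of $H$ with $L_2 \subseteq L_1^\zeta$, then some element of $G_H$ interchanges them.
\end{lemma}
\begin{proof}
Put $L_i=\PG(A_i)$ and write $H=\rho_{L_i}^{-1}(O_i \sd E_{L_i})$ for $i=1,2$. By (F2), there is an orthogonal decomposition $V=A_1 \oplus A_2 \oplus M$ and an isometry $\varphi: A_1 \to A_2$. Let $\sigma \in G$ act as $\varphi$ on $A_1$, as $\varphi^{-1}$ on $A_2$ and trivially on $M$. We show that $\sigma$ stabilizes $H$.

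Fix $m \in M$ and put $c:=Q(m)$. For $t \in \F_q$, let $S_t$ be the set of points
\[ \langle a_1+a_2+m \rangle \quad \mbox{with } a_i \in A_i, \quad Q(a_1)=t, \quad Q(a_2)=t+c. \]
As $m$ and $t$ vary, these sets cover $Q^+(5,q)$. Changing $a_i$ alone does not change the image of such a point under $\rho_{L_i}$. So each $S_t$ is contained in $H$ or disjoint from $H$. Since $\sigma(S_t)=S_{t+c}$, it suffices to prove that
\[ T:=\{ t \in \F_q \mid S_t \subseteq H \} \]
satisfies $T+c=T$. We may assume that $c \neq 0$.

Take $b \in A_2$ with $Q(b)=1$. The $q$ distinct points
\[ x_t:=\langle \sqrt{t+c}\; b+m \rangle, \qquad t \in \F_q, \]
lie on the line $\langle b,m \rangle$ of $W_{L_1}$, so at most one of them is in $O_1$. As $x_t \in \rho_{L_1}(S_t)$, we have $t \in T$ if and only if $x_t \in O_1 \sd E_{L_1}$. Moreover $Q(\sqrt{t+c}\; b+m)=t$, so $x_t \in E_{L_1}$ if and only if $t=0$. Hence
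\[ T \sd \{0\}=\{ t \in \F_q \mid x_t \in O_1 \} \]
has at most one element. Exchanging the roles of the two axes replaces $t$ by $t+c$, and shows that $T \sd \{c\}$ also has at most one element. The symmetric difference of these two sets is $\{0,c\}$, so they are $\{0\}$ and $\{c\}$ in some order. Thus $T=\emptyset$ or $T=\{0,c\}$, and in both cases $T+c=T$.
\end{proof}

\subsection{The general case}

\begin{proposition} \label{transitive}
For any two axes $L_1$ and $L_2$ of a hyperoval $H$, some element of $G_H$ maps $L_2$ to $L_1$.
\end{proposition}
\begin{proof}
For each external line $\PG(A)$, identify $A$ with $\F_{q^2}$ as in (F2). Let $C_A \leq G$ be the cyclic group of order $q+1$ formed by the maps
\[ u+a \mapsto u+\lambda a \qquad (u \in A^\perp,\ a \in A), \qquad \mbox{where } \lambda^{q+1}=1. \]
Every $g \neq 1$ in $C_A$ satisfies $(g-1)V=A$. If $\PG(A)$ is an axis of $H$, then $C_A \leq G_H$, since $C_A$ stabilizes each fibre of the projection from $\PG(A)$.

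By (F1) and (F2), we can choose external lines $\PG(A)$ and $\PG(A')$ with $A' \subseteq A^\perp$. Put $D:=C_A \times C_{A'} \leq G$. For $g \in D$, the space $(g-1)V$ is one of $0$, $A$, $A'$ and $A \oplus A'$. By (F4), the index of $D$ in $G$ is
\[ 2q^6(q-1)^2(q^2+1)(q^3-1) \equiv -32 \pmod{q+1}. \]
Fix a prime $r$ dividing $q+1$. As $r$ is odd, $D$ contains a Sylow $r$-subgroup of $G$.

Put $L_i=\PG(A_i)$ and choose $g_i \in C_{A_i} \leq G_H$ of order $r$. By Sylow's theorems in $G_H$, there is an $h \in G_H$ such that $g_1$ and $hg_2h^{-1}$ lie in a common $r$-subgroup. By Sylow's theorems in $G$, this subgroup lies in $fDf^{-1}$ for some $f \in G$. So each of the 2-dimensional spaces
\[ (g_1-1)V=A_1 \qquad \mbox{and} \qquad (hg_2h^{-1}-1)V=hA_2 \]
equals $fA$ or $fA'$. The axes $L_1$ and $hL_2$ of $H$ are therefore equal or perpendicular. In the first case $h$ is the required element, and in the second we compose $h$ with the element given by Lemma \ref{swap}.
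\end{proof}

\medskip \noindent We return to the fixed line $L=\PG(A)$ and the notation of Section \ref{sec2}.

\begin{theorem} \label{isomorphism}
For ovoids $O_1 \neq E$ and $O_2 \neq E$ of $W(q)$, the following statements are equivalent:
\begin{enumerate}
\item[$(1)$] some automorphism of $Q^+(5,q)$ maps $H_{O_1}$ to $H_{O_2}$;
\item[$(2)$] some collineation of $\Pi$ stabilizes $E$ and maps $O_1$ to $O_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
An automorphism of $Q^+(5,q)$ that stabilizes $L$ also stabilizes $\Pi$ and $E$, and commutes with $\rho$. By Lemma \ref{cone}, it maps $H_{O_1}$ to $H_{O_2}$ if and only if it maps $O_1$ to $O_2$. It is therefore enough to produce, in each direction, an automorphism that stabilizes $L$.

Let $\theta$ be as in (1). Then $L$ and $\theta(L)$ are both axes of $H_{O_2}$. By Proposition \ref{transitive}, some $h \in G$ stabilizes $H_{O_2}$ and maps $\theta(L)$ to $L$. So $h\theta$ stabilizes $L$ and maps $H_{O_1}$ to $H_{O_2}$, and its restriction to $\Pi$ proves (2).

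Conversely, a collineation as in (2) is by (F3) induced by a $\tau$-semilinear bijection $g$ of $A^\perp$ with $Q(gu)=Q(u)^\tau$. Extend $\tau$ to a field automorphism of $\F_{q^2}=A$. The map $\bar g: u+a \mapsto gu+a^\tau$ is a $\tau$-semilinear bijection of $V$ with $Q(\bar g v)=Q(v)^\tau$. It induces an automorphism of $Q^+(5,q)$ that stabilizes $L$ and maps $O_1$ to $O_2$, which proves (1).
\end{proof}

\end{document}
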